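\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\Ha}{H^1_\alpha(\RN)}
\newcommand{\gl}{\mathcal{G}_\lambda}
\newcommand{\go}{\mathcal{G}_\omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\ih}{\int_0^\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Scalar field equation with point interaction]
{A short existence proof for the scalar field equation with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

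\begin{document}

\begin{abstract}
Pomponio and Watanabe proved that the scalar field equation in $\R^3$ with a repulsive point interaction has a singular solution when the nonlinearity is of Berestycki--Lions type. We give a short proof of this theorem. We move the problem to the half-line and minimize the maximum of the action along dilations. The argument needs no Palais--Smale sequence, Pohozaev identity or compact embedding, and it also covers the borderline value $\alpha=0$ of the interaction parameter. We include brief proofs of their two companion theorems, on the Pohozaev identity and on existence under the Ambrosetti--Rabinowitz condition.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{eq}
-\Delta_\alpha u=g(u)\quad\text{in }\RN,\qquad u(x)\to0\quad\text{as }|x|\to\infty,
\end{equation}
where $N\in\{2,3\}$ and $-\Delta_\alpha$ is the Laplacian with a point interaction of parameter $\alpha\in\R$ at the origin. Its solutions describe standing waves of a nonlinear Schr\"odinger equation with a point defect. For $g(s)=-\omega s+|s|^{p-2}s$, ground states were constructed in \cite{ABCT2,FGI} for $N=2$ and in \cite{ABCT3} for $N=3$, and infinitely many radial solutions in \cite{BNS}. General nonlinearities, modelled on those of Berestycki and Lions \cite{BL}, were treated by Pomponio and Watanabe \cite{PW1,PW2}. Our aim is an elementary proof of the existence theorem of \cite{PW1}.

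We first recall the meaning of \eqref{eq}; see \cite{AGHH,ABCT2,ABCT3}. For $\lambda>0$, let $\gl$ be the Green function of $-\Delta+\lambda$. With $\gamma$ denoting Euler's constant, put
\[
\xi_\lambda:=\begin{cases}\dfrac{\sqrt\lambda}{4\pi}&(N=3),\\[3mm]
\dfrac{\log(\sqrt\lambda/2)+\gamma}{2\pi}&(N=2),\end{cases}
\qquad
\omega_\alpha:=\begin{cases}(4\pi\min\{\alpha,0\})^2&(N=3),\\[1mm]
4e^{-4\pi\alpha-2\gamma}&(N=2).\end{cases}
\]
Then $\alpha+\xi_\lambda>0$ for $\lambda>\omega_\alpha$. The form domain of $-\Delta_\alpha$ is
\[
\Ha:=\{u=\phi_\lambda+q(u)\gl:\ \phi_\lambda\in H^1(\RN,\C),\ q(u)\in\C\}.
\]
The number $q(u)$ is called the \emph{charge} of $u$. For $u=\phi_\lambda+q(u)\gl$ and $w=\psi_\lambda+q(w)\gl$, the form is
\[
Q(u,w):=\langle\nabla\phi_\lambda,\nabla\psi_\lambda\rangle+\lambda\langle\phi_\lambda,\psi_\lambda\rangle-\lambda\langle u,w\rangle+(\alpha+\xi_\lambda)q(u)\overline{q(w)},
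\]
where $\langle\cdot,\cdot\rangle$ is the $L^2$ product. The space, the charge and the form do not depend on $\lambda$. The operator domain $D(-\Delta_\alpha)$ consists of those $u$ for which $\phi_\lambda\in H^2(\RN)$ and
\begin{equation}\label{bdry}
\phi_\lambda(0)=(\alpha+\xi_\lambda)q(u).
\end{equation}
On this domain, $(-\Delta_\alpha+\lambda)u=(-\Delta+\lambda)\phi_\lambda$. We call $u\in\Ha$ a \emph{weak solution} of \eqref{eq} if
\begin{equation}\label{weak}
\re Q(u,w)=\re\irn g(u)\bar w\,dx\qquad\text{for all }w\in\Ha.
\end{equation}

The hypotheses on $g$ are those of \cite{PW1}. We write $G(s):=\int_0^sg(\tau)\,d\tau$.
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*]
\item\label{g1} $g\in C([0,\infty),\R)$.
\item\label{g2} $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-\omega$, where $\omega>\omega_\alpha$.
\item\label{g3} $-\infty<\lim_{s\to\infty}g(s)/s^{p-1}\le0$ for some $p>2$, with $p<3$ if $N=3$.
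\item\label{g4} $G(\zeta)>0$ for some $\zeta>0$.
\end{enumerate}
For $z\in\C\setminus\{0\}$ we set $g(z):=g(|z|)z/|z|$ and $G(z):=G(|z|)$. In one of the statements, \eqref{g4} is replaced by the Ambrosetti--Rabinowitz condition on $h(s):=g(s)+\omega s$ and $H(s):=\int_0^sh(\tau)\,d\tau$:
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*,start=5]
\item\label{g5} For some $\beta>2$, one has $0<\beta H(s)\le h(s)s$ for every $s>0$.
\end{enumerate}

The first statement, which is \cite[Theorem 1.1]{PW1}, describes arbitrary weak solutions. For $N=2$ and a power nonlinearity, the identity in it goes back to \cite{FN}.

\begin{theorem}\label{th:prop}
Assume \eqref{g1}--\eqref{g3}. Let $u=\phi_\lambda+q(u)\gl$ be a nontrivial weak solution of \eqref{eq}, with any $\lambda>0$. Then $\phi_\lambda$ is continuous, vanishes at infinity, is not identically zero and satisfies \eqref{bdry}. A constant phase factor makes $q(u)\ge0$, and the Pohozaev identity
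\begin{equation}\label{poho}
\begin{aligned}
N\irn G(u)\,dx={}&\frac{N-2}{2}\Big(\|\nabla\phi_\lambda\|_2^2+\lambda\|\phi_\lambda\|_2^2-\lambda\|u\|_2^2\Big)\\
&+\Big((N-2)(\alpha+\xi_\lambda)-\lambda\|\gl\|_2^2\Big)|q(u)|^2
\end{aligned}
\end{equation}
holds. If $N=2$ or $p<5/2$, then $u\in D(-\Delta_\alpha)$ and $-\Delta_\alpha u=g(u)$ in $L^2(\RN)$.
\end{theorem}

The next two statements concern existence. Theorem \ref{th:main} is the main one. For $\alpha>0$ it contains \cite[Theorem 1.3]{PW1}, while for $\alpha=0$ that paper assumes \eqref{g5}. Theorem \ref{th:AR} contains \cite[Theorem 1.4]{PW1}.

\begin{theorem}\label{th:main}
Let $N=3$ and $\alpha\ge0$, and assume \eqref{g1}--\eqref{g4}. Then \eqref{eq} has a positive radial weak solution $u$ with $q(u)>0$.
\end{theorem}

\begin{theorem}\label{th:AR}
Let $N\in\{2,3\}$ and $\alpha\in\R$, and assume \eqref{g1}--\eqref{g3} and \eqref{g5}. Then \eqref{eq} has a positive radial weak solution $u$ with $q(u)>0$.
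\end{theorem}

Let us compare our proof of Theorem \ref{th:main} with the earlier ones. In \cite{PW1}, a Palais--Smale sequence is produced for a functional with an extra scaling variable. It is bounded by varying $\lambda$ along the sequence and by a blow-up argument, and it converges by radial compactness. The charge is shown to be nonzero by comparison with the ground states of $-\Delta u=g(u)$, using \cite{BL,JT}. The sequel \cite{PW2} goes on to construct ground states, which we do not discuss. It minimizes the action on the Pohozaev set and obtains bounds from a Gagliardo--Nirenberg inequality in $H^1_\alpha(\R^3)$. It relies on Pohozaev identities to show that this set is a natural constraint, and on the same comparison for the charge; see \cite[Lemmas 2.6 and 4.2, Proposition 3.3]{PW2}.

We work instead with $v(r)=ru(r)$, which should satisfy
\begin{equation}\label{ode}
-v''=r\,g(v/r)\quad\text{on }(0,\infty),\qquad v'(0)=4\pi\alpha\,v(0).
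\end{equation}
The parameter $\lambda$ has disappeared, the energy space is $H^1(0,\infty)$, and the charge is $4\pi v(0)$. Since $v$ is bounded, a single pointwise inequality, \eqref{key} below, gives both the a priori bound and the passage to the limit. We minimize the maximum of the action along dilations over an \emph{open} set, so there is no Lagrange multiplier to remove. Finally, $v(0)=0$ would force $v'(0)=0$ and hence $v\equiv0$.

The ingredients have a history. The description of $-\Delta_\alpha$ on radial functions by a Robin condition is classical \cite[Chapter I.1]{AGHH}, and Nehari \cite{Ne} already used $v=ru$ in a variational treatment of the regular equation. Maximization along dilations appears in \cite{Sh,JT,Az,ADS}, and for the present functional in \cite[Lemma 4.1]{PW2}. Differentiating a maximum along fibres is familiar from the Nehari method \cite{SW}. The normalization of the minimizing sequence and the test function in Lemma \ref{lem:V} come from \cite{BL}. Our contribution is to combine these on the half-line, where the technical steps listed above are no longer needed.

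Section \ref{se:fs} rewrites the definition of a weak solution, and Section \ref{se:prop} proves Theorem \ref{th:prop}. Section \ref{se:vs} sets up the problem on the half-line. Theorems \ref{th:main} and \ref{th:AR} are proved in Section \ref{se:ex}. Neither existence proof uses Section \ref{se:prop}.

\section{Functional setting}\label{se:fs}

From now on \eqref{g1}--\eqref{g3} are in force, and $p':=p/(p-1)$. By \eqref{g2} there is $\delta>0$ such that $g(s)\le-\omega s/2$ on $[0,\delta]$. Together with \eqref{g3}, this gives constants $C_0,C_1$ such that, for all $z\in\C$,
\begin{gather}
|g(z)|\le C_0(|z|+|z|^{p-1}),\qquad |G(z)|\le C_0(|z|^2+|z|^p),\label{growth}\\
G(z)+\frac\omega4|z|^2\le C_1|z|^p\,\mathbf 1_{\{|z|>\delta\}}.\label{upper}
\end{gather}

The function $\gl$ is positive, radial and smooth away from $0$, and its Fourier transform is $(|k|^2+\lambda)^{-1}$. It belongs to $L^m(\RN)$ for $1\le m<\infty$ if $N=2$. If $N=3$, it equals $e^{-\sqrt\lambda|x|}/(4\pi|x|)$ and belongs to $L^m(\R^3)$ for $1\le m<3$. Hence $\Ha\subset L^2\cap L^p$. By \eqref{growth}, every $u\in\Ha$ therefore satisfies
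\[
g(u)\in L^2+L^{p'}\subset H^{-1}(\RN).
\]
Recall also that the inverse of $-\Delta+\lambda:H^1(\RN)\to H^{-1}(\RN)$ is convolution with $\gl$.

\begin{lemma}\label{lem:weak}
Let $u=\phi+q\gl\in\Ha$ and $f:=g(u)+\lambda u$. Then $u$ is a weak solution of \eqref{eq} if and only if
\begin{equation}\label{system}
-\Delta\phi+\lambda\phi=f\quad\text{in }H^{-1}(\RN)\qquad\text{and}\qquad(\alpha+\xi_\lambda)q=\irn f\gl\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Since $w$ may be replaced by $iw$, the real parts in \eqref{weak} can be dropped. The two conditions in \eqref{system} are then \eqref{weak} for $w\in H^1(\RN)$ and for $w=\gl$. These test functions span $\Ha$.
\end{proof}

\section{Properties of nontrivial weak solutions}\label{se:prop}

Throughout this section $u=\phi+q\gl$ is a nontrivial weak solution and $f:=g(u)+\lambda u$. Theorem \ref{th:prop} follows from the two lemmas below, together with the fact that $e^{i\theta}u$ is a weak solution with charge $e^{i\theta}q$.

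\begin{lemma}\label{lem:reg}
The function $\phi$ is continuous, vanishes at infinity, is not identically zero and satisfies \eqref{bdry}. It belongs to $H^2_{\rm loc}(\RN\setminus\{0\})$. If $N=2$ or $p<5/2$, then $u\in D(-\Delta_\alpha)$ and $-\Delta_\alpha u=g(u)$.
\end{lemma}

\begin{proof}
By \eqref{system}, $\phi=\gl*f$ with $\gl\in L^2\cap L^p$ and $f\in L^2+L^{p'}$. A convolution of functions with finite conjugate exponents is continuous and vanishes at infinity. Moreover $\phi(0)=\irn f\gl\,dx=(\alpha+\xi_\lambda)q$.

Since $\phi$ is bounded, $|f|\le C(|\phi|+\gl+\gl^{p-1})$. Thus $f\in L^2_{\rm loc}(\RN\setminus\{0\})$, which gives the local regularity. If $N=2$ or $p<5/2$, then $f\in L^2(\RN)$. Hence $\phi\in H^2(\RN)$, so $u\in D(-\Delta_\alpha)$ and $(-\Delta_\alpha+\lambda)u=f$.

Suppose that $\phi\equiv0$. Then $q\ne0$, so \eqref{bdry} gives $\alpha+\xi_\lambda=0$ and hence $\lambda\le\omega_\alpha$. Also $f\equiv0$, and $|u|=|q|\gl$ takes every positive value. So $g(s)=-\lambda s$ for $s>0$, and \eqref{g2} gives $\lambda=\omega>\omega_\alpha$, a contradiction.
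\end{proof}

To prove the Pohozaev identity we cut off at the origin as well as at infinity. No pointwise bound on $\nabla\phi$ is then needed.

\begin{lemma}\label{lem:poho}
The identity \eqref{poho} holds.
\end{lemma}

\begin{proof}
Taking Fourier transforms, one checks that
\begin{equation}\label{dilG}
x\cdot\nabla\gl=(2-N)\gl-2\lambda\,\gl*\gl.
\end{equation}
In particular $x\cdot\nabla\gl\in L^2\cap L^p$. Put $F(z):=G(z)+\frac\lambda2|z|^2$ and
\[
Y:=\Big(F(u)-\frac12|\nabla\phi|^2-\frac\lambda2|\phi|^2\Big)x+\re\big((x\cdot\nabla\bar\phi)\nabla\phi\big).
\]
Away from the origin, $u$ is locally bounded and locally in $H^2$. There we have $\nabla(F(u))=\re(f\nabla\bar u)$ and $-\Delta\phi+\lambda\phi=f$, so
\begin{equation}\label{div}
\operatorname{div}Y=NF(u)-\frac{N-2}{2}|\nabla\phi|^2-\frac{N\lambda}{2}|\phi|^2+\re(\bar qf)\,x\cdot\nabla\gl
\quad\text{in }\RN\setminus\{0\}.
\end{equation}
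Both $|Y|/|x|$ and the right side of \eqref{div} are in $L^1(\RN)$.

Take $\chi\in C_c^\infty(\RN)$ equal to $1$ near $0$, and test \eqref{div} with $\chi_n(x):=\chi(x/n)-\chi(nx)$. The functions $\chi_n$ and $|x||\nabla\chi_n|$ are uniformly bounded, and they tend to $1$ and $0$ respectively at every $x\ne0$. By dominated convergence, the right side of \eqref{div} has integral zero.

It remains to evaluate its last term. Fubini's theorem gives $\irn f\,(\gl*\gl)\,dx=\langle\phi,\gl\rangle$. Hence, by \eqref{dilG} and \eqref{system},
\begin{align*}
\irn\re(\bar qf)\,x\cdot\nabla\gl\,dx
&=(2-N)(\alpha+\xi_\lambda)|q|^2-2\lambda\re\langle\phi,q\gl\rangle\\
&=(2-N)(\alpha+\xi_\lambda)|q|^2-\lambda\big(\|u\|_2^2-\|\phi\|_2^2-|q|^2\|\gl\|_2^2\big).
\end{align*}
Substituting this into the integral of \eqref{div} gives \eqref{poho}.
\end{proof}

\section{Variational setting}\label{se:vs}

In this section $N=3$ and $a:=4\pi\alpha$, and $X:=H^1((0,\infty),\R)$. Every $v\in X$ is continuous on $[0,\infty)$ and satisfies
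\begin{equation}\label{sup}
\|v\|_\infty^2\le2\|v\|_2\|v'\|_2.
\end{equation}
Define
\[
A(v):=\ih(v')^2\,dr,\qquad B(v):=a\,v(0)^2,\qquad V(v):=\ih r^2G(v/r)\,dr,
\]
and $E:=\frac12A+\frac12B-V$. By \eqref{growth}, if $\|v\|_\infty\le K$, then
\begin{equation}\label{bK}
|r\,g(v/r)|\le b_K|v|,\qquad r^2|G(v/r)|\le b_Kv^2,\qquad b_K(r):=C_0(1+K^{p-2}r^{2-p}).
\end{equation}
Since $2<p<3$, the function $b_K$ is integrable on $(0,1)$ and bounded on $(1,\infty)$. So $V$ is finite on $X$. By dominated convergence, $\eps\mapsto V(v+\eps w)$ is differentiable for all $v,w\in X$, and
\[
E'(v)[w]:=\frac{d}{d\eps}E(v+\eps w)\Big|_{\eps=0}=\ih v'w'\,dr+a\,v(0)w(0)-\ih r\,g(v/r)\,w\,dr.
\]

We first check that critical points of $E$ give singular solutions.

\begin{proposition}\label{prop:lift}
Suppose that $v\in X\setminus\{0\}$, $v\ge0$ and $E'(v)[w]=0$ for all $w\in X$. Then $u(x):=v(|x|)/|x|$ is a positive weak solution of \eqref{eq}, and $q(u)=4\pi v(0)>0$.
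\end{proposition}

\begin{proof}
Let $K:=\|v\|_\infty$. The function $r\,g(v/r)$ is continuous for $r>0$, and it is integrable near $0$ by \eqref{bK}. Hence $v\in C^2(0,\infty)\cap C^1[0,\infty)$ and $v$ solves \eqref{ode}.

Suppose that $v(r_0)=0$ for some $r_0\ge0$. Then $v'(r_0)=0$, by the boundary condition if $r_0=0$ and because $v\ge0$ if $r_0>0$. Since $|v''|\le b_K|v|$, Gronwall's inequality applied to $|v|+|v'|$ gives $v\equiv0$, which is excluded. Thus $v>0$ on $[0,\infty)$.

Fix $\lambda=\kappa^2$ with $\kappa>0$, and write $u=\phi+q\gl$, where
\[
q:=4\pi v(0),\qquad \phi(x):=\frac{y(|x|)}{|x|},\qquad y(r):=v(r)-v(0)e^{-\kappa r}\in H^1_0(0,\infty).
\]
For $\eta\in C_c^\infty(0,\infty)$ we have $r^2((\eta/r)')^2=(\eta')^2-(\eta^2/r)'$. So, up to the factor $\sqrt{4\pi}$, the map $\eta\mapsto\eta(|x|)/|x|$ extends to an isometry of $H^1_0(0,\infty)$ into $H^1(\R^3)$. Hence $\phi\in H^1(\R^3)$ and $u\in H^1_\alpha(\R^3)$.

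We now verify \eqref{system} for $f:=g(u)+\lambda u$. For $r=|x|>0$,
\[
-\Delta\phi+\lambda\phi=\frac{-y''+\lambda y}{r}=\frac{-v''+\lambda v}{r}=f.
\]
This identity holds in $H^{-1}(\R^3)$, because $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$. Next, take $w=e^{-\kappa r}$ in $E'(v)[w]=0$. Since $v'w'+\lambda vw=-\kappa(vw)'$, we obtain
\[
(\alpha+\xi_\lambda)q=(a+\kappa)v(0)=\ih\big(r\,g(v/r)+\lambda v\big)e^{-\kappa r}\,dr=\int_{\R^3}f\gl\,dx.
\]
By Lemma \ref{lem:weak}, $u$ is a weak solution.
\end{proof}

The next lemma contains all the estimates needed for the minimization.

\begin{lemma}\label{lem:V}
The functional $V$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{g4} holds, then $U:=\{v\in X:V(v)>0\}$ is not empty.
\item There is a constant $C$ such that $\|v\|_2\le C\|v'\|_2^3$ for all $v\in U$.
\item If $v_n\rightharpoonup v$ weakly in $X$, then $\limsup_nV(v_n)\le V(v)$.
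\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $v(r)=\zeta r\min\{1,(R+1-r)^+\}$ satisfies
\[
V(v)\ge\tfrac13G(\zeta)R^3-(R+1)^2\max_{[0,\zeta]}|G|,
\]
and the right side is positive for large $R$.

(ii) If $\|v\|_\infty\le K$, then $|v|/r\le\delta$ for $r\ge K/\delta$. So \eqref{upper} gives
\begin{equation}\label{key}
r^2G(v/r)+\frac\omega4v^2\le m_K(r):=C_1K^pr^{2-p}\,\mathbf 1_{(0,K/\delta)}(r).
\end{equation}
Since $p<3$, we have $\ih m_K\,dr=C_2K^3$ with $C_2:=C_1\delta^{p-3}/(3-p)$. For $v\in U$, integrate \eqref{key} with $K=\|v\|_\infty$ and use \eqref{sup}. This gives
\[
\frac\omega4\|v\|_2^2\le C_2\big(2\|v\|_2\|v'\|_2\big)^{3/2},
\]
which is the claim.

(iii) By \eqref{sup}, point evaluations are bounded linear functionals on $X$. Hence $v_n\to v$ pointwise, and $K:=\sup_n\|v_n\|_\infty$ is finite. Apply Fatou's lemma to the functions $m_K-r^2G(v_n/r)$, which are nonnegative by \eqref{key}.
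\end{proof}

\section{Existence of a nontrivial solution}\label{se:ex}

We keep the notation of Section \ref{se:vs}. For $t>0$ put $(S_tv)(r):=t\,v(r/t)$, which corresponds to $u\mapsto u(\cdot/t)$. The functionals $A$, $B$ and $V$ scale by $t$, $t^2$ and $t^3$ respectively, so
\begin{equation}\label{cubic}
E(S_tv)=\frac t2A(v)+\frac{t^2}2B(v)-t^3V(v).
\end{equation}
For $v\in U$, both $A(v)$ and $V(v)$ are positive. This cubic therefore has a positive maximum over $t>0$, attained only at
\begin{equation}\label{tau}
\tau(v)=\frac{B(v)+\sqrt{B(v)^2+6A(v)V(v)}}{6V(v)}.
\end{equation}
Set
\[
M(v):=\max_{t>0}E(S_tv),\qquad\sigma:=\inf_{v\in U}M(v).
\]
The set $U$ and the functional $M$ are invariant under $v\mapsto S_tv$ and under $v\mapsto|v|$.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:V}(i), we have $0\le\sigma<\infty$.

\smallskip\noindent
\textbf{Step 1.} \emph{The infimum is attained.}
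By the invariances, there is a minimizing sequence with $v_n\ge0$ and $V(v_n)=1$. Since $\alpha\ge0$,
\[
\tfrac12A(v_n)-1\le E(v_n)\le M(v_n)\to\sigma.
\]
By Lemma \ref{lem:V}(ii), $\{v_n\}$ is then bounded in $X$. Along a subsequence, $v_n\rightharpoonup v\ge0$. Lemma \ref{lem:V}(iii) gives $V(v)\ge1$, so $v\in U$. Also $A(v)\le\liminf_nA(v_n)$ and $B(v_n)\to B(v)$. Hence \eqref{cubic} shows that, for each $t>0$,
\[
E(S_tv)\le\liminf_nE(S_tv_n)\le\sigma.
\]
Thus $M(v)=\sigma$. Replacing $v$ by $S_{\tau(v)}v$, we may assume that $\tau(v)=1$.

\smallskip\noindent
\textbf{Step 2.} \emph{The minimizer is a critical point of $E$.}
Let $w\in X$. The functionals $A$, $B$ and $V$ are differentiable along the line $v+\eps w$. So $v+\eps w\in U$ for small $|\eps|$, and $t(\eps):=\tau(v+\eps w)$ is differentiable at $0$ by \eqref{tau}. The function $\eps\mapsto M(v+\eps w)=E\big(S_{t(\eps)}(v+\eps w)\big)$ has a minimum at $0$. Differentiating it by means of \eqref{cubic}, we get
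\[
0=E'(v)[w]+t'(0)\,\frac{d}{dt}E(S_tv)\Big|_{t=1}=E'(v)[w],
\]
because $t\mapsto E(S_tv)$ is maximal at $t=1$. Proposition \ref{prop:lift} now gives the theorem.
\end{proof}

\begin{remark}
The sign of $\alpha$ was used only to bound $\{v_n\}$. For a given $g$, the theorem persists for negative $\alpha$ close to $0$. Indeed, \eqref{sup} and Lemma \ref{lem:V}(ii) give $v(0)^2\le C_*A(v)^2$ on $U$, with $C_*$ depending only on $g$. Let $\sigma_0$ be the value of $\sigma$ for $\alpha=0$. Suppose that $a<0$ and $8C_*|a|\sigma_0<1$, and note that $\sigma\le\sigma_0$. Normalize the minimizing sequence by $A(v_n)=1$, so that it is bounded in $X$. Taking $t=(2C_*|a|)^{-1}$ in \eqref{cubic} gives
\[
M(v_n)\ge(8C_*|a|)^{-1}-t^3V(v_n).
\]
Hence $\liminf_nV(v_n)>0$, and the weak limit lies in $U$. The rest of the proof is unchanged.
\end{remark}

Under \eqref{g5} we use the mountain pass theorem, as in \cite{PW1}. The difference is that we truncate the nonlinearity and take $\lambda=\omega$, so that the sign of the charge can be read off from \eqref{system}. We need two classical results.
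\begin{itemize}
\item (Strauss \cite{St}.) For $N\ge2$, the embedding $H^1_{\rm rad}(\RN)\subset L^m(\RN)$ is compact if $2<m<2N/(N-2)$.
\item (Ambrosetti and Rabinowitz \cite{AR}.) Let $J$ be a $C^1$ functional on a Hilbert space that satisfies the Palais--Smale condition. Suppose that $J(0)=0$, that $\inf_{\|u\|=\rho}J>0$ for some $\rho>0$, and that $J(e)\le0$ for some $e$ with $\|e\|>\rho$. Then $J$ has a nonzero critical point.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:AR}]
Let $Z$ be the space of real radial functions $u=\phi+q\go$ in $\Ha$, with the Hilbert norm
\[
\|u\|^2:=\|\nabla\phi\|_2^2+\omega\|\phi\|_2^2+(\alpha+\xi_\omega)q^2.
\]
Since $Z=H^1_{\rm rad}\oplus\R\go$, it embeds continuously in $L^2$ and compactly in $L^p$. By \eqref{g5}, $h>0$ on $(0,\infty)$, and then \eqref{g2} gives $h(s)/s\to0$ as $s\to0^+$. So for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{heps}
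0\le h(s^+)\le\eps|s|+C_\eps|s|^{p-1}\qquad(s\in\R).
\end{equation}
Consequently $J(u):=\frac12\|u\|^2-\irn H(u^+)\,dx$ is $C^1$ on $Z$, and $J(u)\ge\frac14\|u\|^2-C\|u\|^p$. By \eqref{g5}, $H(s)\ge H(1)s^\beta$ for $s\ge1$, whence $J(t\go)\to-\infty$ as $t\to\infty$.

Let $\{u_n\}$ be a Palais--Smale sequence. It is bounded, because
\[
\Big(\frac\beta2-1\Big)\|u_n\|^2\le\beta J(u_n)-J'(u_n)[u_n].
\]
Along a subsequence, $u_n\to u$ weakly in $Z$ and strongly in $L^p$. Then \eqref{heps} gives $\irn h(u_n^+)(u_n-u)\,dx\to0$. Since $J'(u_n)[u_n-u]\to0$, it follows that $u_n\to u$ in $Z$.

Thus $J$ has a critical point $u=\phi+q\go\ne0$. The function $f:=h(u^+)$ is nonnegative, and it is nonzero because $\irn fu\,dx=\|u\|^2$. Testing $J'(u)=0$ with $\go$ gives
\[
(\alpha+\xi_\omega)q=\irn f\go\,dx>0,
\]
so $q>0$. Testing with $H^1_{\rm rad}$ gives $-\Delta\phi+\omega\phi=f$ against radial functions. As both sides are radial, averaging over rotations shows that this holds in $H^{-1}(\RN)$. Hence $\phi=\go*f\ge0$ and $u>0$. Therefore $f=g(u)+\omega u$, and $u$ is a weak solution by Lemma \ref{lem:weak}.
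\end{proof}

\end{document}
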